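# Positive product and linearisation formulas for $q$-disk and Koornwinder polynomials of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $q$-disk polynomials of rank $n$ depending on a real parameter $\nu>-1$. Their radial members are the multivariable little $q$-Jacobi polynomials with $t=q$. We prove that they have a positive product formula for all $0<q<1$ if and only if $\nu$ belongs to the Wallach set $\{0,1,\dots,n-1\}\cup(n-1,\infty)$. For these $\nu$ their linearisation coefficients are non-negative, and so are those of a two-parameter family of Koornwinder polynomials.

1. Introduction.
2. $q$-Disk polynomials of rank $n$.
3. Some representation theory.
4. Spectral analysis of the radial elements.
5. Product formula.
6. Linearisation formula.
7. Koornwinder polynomials.
8. The limit case $q\uparrow1$.

References.

## 1. Introduction

The spherical functions of a compact Gelfand pair satisfy two mutually dual identities,
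$$
\varphi_\lambda(x)\varphi_\lambda(y)=\int\varphi_\lambda\,dm_{x,y},\qquad
\varphi_\lambda\varphi_\mu=\sum_\kappa g_{\lambda\mu}^\kappa\,\varphi_\kappa ,
\tag{1.1}
$$
with positive measures $m_{x,y}$ and non-negative coefficients $g_{\lambda\mu}^\kappa$. When the $\varphi_\lambda$ belong to a family of orthogonal polynomials, groups account for only a discrete set of parameter values. One of the main uses of addition formulas is to prove positivity for the other values.

For Jacobi polynomials both positivity problems were solved by Gasper [8]. Koornwinder [12] derived positive linearisation from addition formulas, in particular for disk polynomials. For $q$-disk polynomials, Floris [5], [6] proved an addition formula and positive linearisation, and Floris and Koelink [7] obtained a product formula in commuting variables. Koelink [11] surveys this area. All these results concern rank one.

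In rank $n$, the spherical functions on quantum complex Grassmannians are multivariable little $q$-Jacobi polynomials [24] and Koornwinder polynomials [13] with $t=q$. This is due to Noumi, Dijkhuizen and Sugitani [17] and Dijkhuizen and Stokman [3]; see Oblomkov and Stokman [19] for line bundles. The Grassmannian of $n$-planes in $\mathbb C^N$ gives the integer value $\nu=N-2n$ of a parameter. For such values positivity comes from the quantum group, cf. Koornwinder [14] and Podkolzin and Vainerman [20].

For $q=1$, Remling and Rösler [21] extended the product formula to real $\nu>n-1$. For $q<1$ and $n\ge2$ we know of no earlier result on either positivity problem for non-integral $\nu$.

Put
$$
\mathcal W_n=\{0,1,\dots,n-1\}\cup(n-1,\infty).
$$
We prove the following for every $n\geq1$.

* The $q$-disk polynomials of rank $n$ have a positive product formula for $\nu\in\mathcal W_n$ (Theorem 5.1). In particular, the multivariable little $q$-Jacobi polynomials, normalised by $p_\lambda(0)=1$, satisfy
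$$
\sum_\lambda \frac{p_\lambda(x)\,p_\lambda(y)\,p_\lambda(z)}{\|p_\lambda\|^2}\ \ge 0
$$
at all mass points $x,y,z$ of their orthogonality measure.
* For $\nu\notin\mathcal W_n$, positivity of the product formula fails when $q$ is close to $1$ (Theorem 8.1).
* For $\nu\in\mathcal W_n$ the $q$-disk polynomials of rank $n$ have non-negative linearisation coefficients (Theorem 6.2).
* The same holds for the Koornwinder polynomials with $t=q$ and parameters
$$
\bigl(q^{(\nu+1)/2},\ q^{(\nu+1)/2},\ -q^{1/2}\sigma,\ -q^{1/2}/\sigma\bigr),\qquad \nu\in\mathcal W_n,\ \sigma>0
$$
(Theorem 7.1).

We do not need an explicit addition formula. Both identities in (1.1) concern the relative position of three $n$-frames, so they can be transferred from $U_q(N)$ to the fixed quantum group $U_q(3n)$. After the transfer, $N$ enters only through certain states and through rational functions of $q^N$. The states remain positive for real $N>3n-1$. Continuation in the dimension is the idea used by Rösler [22] for $q=1$. Our results are restricted to $t=q$, and we do not know whether $\mathcal W_n$ is also the exact range for linearisation.

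Section 2 introduces the polynomials, and section 3 collects the representation theory. In section 4 we diagonalise the radial elements and construct the interpolating states. The product formula is proved in section 5 and the linearisation formulas in sections 6 and 7. Section 8 shows that the range of the product formula is sharp.

We use the notation of [9] for basic hypergeometric series and that of [15] for Schur functions. Throughout, $0<q<1$ and $v=q^{1/2}$, and $q^{[j]}=(q^{j-1},\dots,q,1)$. Inner products are linear in the second argument.

## 2. $q$-Disk polynomials of rank $n$

Let $\mathcal Y$ be the set of partitions with at most $n$ parts. Let $\Lambda$ be the algebra of symmetric polynomials in $n$ variables, and $\mathcal V(x)=\prod_{i<j}(x_i-x_j)$. For $\kappa\in\mathcal Y$ put
$$
x_\kappa=(q^{\kappa_i+n-i})_{1\le i\le n},\qquad \kappa+l=(\kappa_1+l,\dots,\kappa_n+l).
$$

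Given polynomials $p_k$ of degree $k$, we call
$$
\det\bigl(p_{\lambda_i+n-i}(x_j)\bigr)/\mathcal V(x),\qquad\lambda\in\mathcal Y,
\tag{2.1}
$$
the associated *determinantal polynomials*. The part of highest degree of (2.1) is a non-zero multiple of $s_\lambda$. If the $p_k$ are orthogonal for a measure $m$, then the polynomials (2.1) are orthogonal for $\mathcal V^2m^{\otimes n}$. So (2.1) is determined by its part of highest degree and its orthogonality to all polynomials of lower degree.

For $\nu>-1$ and $l\ge0$, let $p_\lambda^{(\nu,l)}$ be the determinantal polynomial of the little $q$-Jacobi polynomials
$$
p_k(x;q^\nu,q^l;q)={}_2\varphi_1(q^{-k},q^{\nu+l+k+1};q^{\nu+1};q,qx),
$$
normalised by $p_\lambda^{(\nu,l)}(0)=1$. This normalisation is possible. Indeed, the coefficient of $x^j$ in $p_k$ has exact degree $j$ in $q^{-k}+q^{\nu+l+k+1}$, so the value of (2.1) at $0$ is a non-zero multiple of a Vandermonde determinant in distinct numbers. The coefficients of $p_\lambda^{(\nu,l)}$ are rational in $q^\nu$ and continuous for $\nu>-1$.

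Let $w_\nu$ be the probability measure on $\mathcal Y$ proportional to $q^{(\nu+1)|\kappa|}\mathcal V(x_\kappa)^2$. For fixed $l\ge0$ the functions
$$
r_{\lambda,l}(\kappa)=p^{(\nu,l)}_\lambda(x_\kappa)\prod_{i=1}^n(qx_{\kappa,i};q)_l^{1/2},\qquad\lambda\in\mathcal Y,
$$
form an orthogonal basis of $\ell^2(\mathcal Y,w_\nu)$.

On $\ell^2(\mathcal Y)$, with orthonormal basis $e_\kappa$, define
$$
fe_\kappa=f(x_\kappa)e_\kappa\quad(f\in\Lambda),\qquad De_\kappa=\prod_i(1-x_{\kappa,i})^{1/2}\,e_{\kappa-1}.
$$
These operators generate a $*$-algebra $\mathcal D$, with norm closure $\overline{\mathcal D}$, in which
$$
Df(x)=f(qx)D,\qquad D^*D=\prod_i(1-x_i),\qquad DD^*=\prod_i(1-qx_i).
\tag{2.2}
$$
The *$q$-disk polynomials of rank $n$* are
$$
\varphi^{(\nu)}_{\lambda,l}=p_\lambda^{(\nu,l)}(x)\,D^l,\qquad \varphi^{(\nu)}_{\lambda,-l}=\bigl(\varphi^{(\nu)}_{\lambda,l}\bigr)^*\qquad(\lambda\in\mathcal Y,\ l\ge0).
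$$
They form a basis of $\mathcal D$, and $\varphi^{(\nu)}_{\lambda,l}e_{\kappa+l}=r_{\lambda,l}(\kappa)e_\kappa$ for $l\geq0$. For $n=1$ they are the $q$-disk polynomials of [7], with $D=z^*$ and $q^2$ replaced by $q$.

## 3. Some representation theory

The standard facts recalled here can be found in [10], [16], [18]. Let $\mathcal O_N$ be the Hopf $*$-algebra of $U_v(N)$. It is generated by the entries of a unitary matrix $U$ satisfying
$$
RU_1U_2=U_2U_1R,\qquad U_2^*RU_1=U_1RU_2^*,
\tag{3.1}
$$
where
$$
R=\sum_{i,j}v^{-\delta_{ij}}e_{ii}\otimes e_{jj}+(v^{-1}-v)\sum_{i<j}e_{ij}\otimes e_{ji}.
$$
It has no zero divisors. The Haar state $h_N$ is faithful on the universal $C^*$-completion $C_N$, and on the von Neumann algebra generated in its GNS representation.

Characters, tensor products and restrictions to block diagonal subgroups are the same as for $U(N)$. The intertwiners of $(\mathbb C^N)^{\otimes k}$ are given by the Hecke algebra, whose generators are the self-adjoint matrices $\text{flip}\circ R$. We write $V_\mu$ for the polynomial representation with highest weight $\mu$. The letter $U$ also denotes the matrix of an arbitrary unitary representation.

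Let $G$ act on vectors of weight $\mu$ by $q^{\sum(N-i)\mu_i}$. For an irreducible unitary representation $(u_{ab})$ in a weight basis,
$$
h_N(u_{ab}^*u_{a'b'})=\delta_{aa'}\delta_{bb'}\frac{G_a}{\operatorname{tr}G},\qquad
h_N(u_{ab}u_{a'b'}^*)=\delta_{aa'}\delta_{bb'}\frac{G_b^{-1}}{\operatorname{tr}G^{-1}}.
\tag{3.2}
$$
If the entries of a matrix $X$ commute with those of $U$, then
$$
\operatorname{tr}(GU^{-1}XU)=\operatorname{tr}(GX),\qquad \operatorname{tr}(G^{-1}UXU^{-1})=\operatorname{tr}(G^{-1}X).
\tag{3.3}
$$

Let $\rho_j\colon\mathcal O_N\to\mathcal O_j$ be the restriction $U\mapsto\operatorname{diag}(U,1)$, and let $L_j$ be the subgroup $U_v(N-j)$ in the last $N-j$ coordinates. A *corner polynomial of size $j$* is a $*$-polynomial in the $U_{ab}$ with $a,b\le j$, regarded in all $\mathcal O_N$ with $N\geq j$. It is $L_j$-biinvariant.

We need three classical branching facts, for $N\ge2n$.

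**(B1)** An irreducible representation has $L_n$-fixed vectors only if its highest weight is $(\lambda_1^+,\dots,\lambda_n^+,0,\dots,0,-\lambda_n^-,\dots,-\lambda_1^-)$ with $\lambda^\pm\in\mathcal Y$. These vectors then form the representation $V_{\lambda^+}\otimes\overline V_{\lambda^-}$ of $U_v(n)$.

Hence the irreducible representations with a vector fixed by $H=SU_v(n)\times L_n$ are the $W_{\lambda,l}$, $\lambda\in\mathcal Y$, $l\in\mathbb Z$. Here $W_{\lambda,l}$ has $(\lambda^+,\lambda^-)=(\lambda+l,\lambda)$ for $l\ge0$, and $W_{\lambda,-l}$ is its conjugate. The fixed vector is unique up to a scalar, and $U_v(n)$ acts on it by $\det^l$.

**(B2)** For every $m$, the $U_v(m)\times L_m$-fixed vectors in an irreducible representation form a space of dimension at most one.

**(B3)** If $l\ge0$ and $W_{\lambda,l}$ occurs in $\overline V_\mu\otimes W$ with $W$ polynomial, then $\lambda\subset\mu$. This is because the lowest weight of a constituent is the lowest weight of $\overline V_\mu$ plus a weight of $W$.

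The next lemma is a version of Drinfeld's construction of central elements [4]. Let $c$ be a matrix with $n$ columns over a $*$-algebra, satisfying
$$
Rc_1c_2=c_2c_1R,\qquad c_2^*Rc_1=c_1Rc_2^*,
\tag{3.4}
$$
where each $R$ has the appropriate size. Put $C=c_1\cdots c_k$, $Q^{(k)}=C^*C$ and $Q=c^*c$. For $\mu\in\mathcal Y$ with $|\mu|=k$, let $\pi_\mu$ be the orthogonal projection of $(\mathbb C^n)^{\otimes k}$ onto a copy of $V_\mu$. With $G$ taken for $U_v(n)$, define
$$
\eta_\mu(c)=\operatorname{tr}\bigl(G\pi_\mu Q^{(k)}\bigr).
$$

**Lemma 3.1.** *(i) The entries of $Q^{(k)}$ and the products of $k$ entries of $Q$ are linear combinations of each other, with coefficients independent of $c$.*

*(ii) The map $s_\mu\mapsto\eta_\mu(c)$ is a $*$-homomorphism on $\Lambda$.*

*Proof.* Put $\mathbf R=R_{0k}\cdots R_{01}$. Iterating (3.4) gives $\mathbf Rc_0C=Cc_0\mathbf R$ and $C^*\mathbf Rc_0=c_0\mathbf RC^*$. Hence
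$$
Q^{(k)}c_0=c_0\,\mathbf RQ^{(k)}\mathbf R^{-1}.
\tag{3.5}
$$
Multiplying on the left by $c_0^*$ and calling leg $0$ the last leg, we find $Q^{(k+1)}\mathbf R=Q_0\mathbf RQ^{(k)}$. The transpose of $\mathbf R$ in leg $0$ is triangular with invertible diagonal, so it is invertible. This proves (i) by induction.

By (3.4), $Q^{(k)}$ commutes with the Hecke algebra. So the trace defining $\eta_\mu$ depends only on the class of the subrepresentation, and it is additive and self-adjoint.

By the Yang–Baxter equation, $U_1\mapsto R_{01}^{-1}$ defines a representation of the algebra $\mathcal O_n$. It sends $U_1\cdots U_k$ to $\mathbf R^{-1}$. Therefore (3.3) and (3.5) show that $\eta_\mu$ commutes with the entries of $c$. If $C'$ is formed from further tensor legs, then
$$
\operatorname{tr}\bigl((G\pi_\mu\otimes G\pi_\kappa)\,C'^*C^*CC'\bigr)=\operatorname{tr}(G\pi_\kappa C'^*\eta_\mu C')=\eta_\kappa\eta_\mu .
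$$
Thus the $\eta_\mu$ multiply as the $V_\mu$ do. ∎

The results of this section and the next hold for every $n$. We sometimes apply them with a larger integer in place of $n$.

## 4. Spectral analysis of the radial elements

Let $m\ge n$ and $N\ge m+n$. Split the first $n$ columns of $U$ into the block $z$ of the first $m$ rows and the block $c$ of the remaining rows. By (3.1) and the triangular form of $R$, the matrix $c$ satisfies (3.4). Moreover $Q=1-z^*z$, so by Lemma 3.1(i) each $\eta_\mu=\eta_\mu(c)$ is a corner polynomial that does not depend on $N$.

Call an element of $\mathcal O_N$ *radial* if it is left invariant under $U_v(m)\times L_m$ and right invariant under $U_v(n)\times L_n$. For real $N>m+n-1$, let $w_N^m$ be the probability measure on $\mathcal Y$ proportional to
$$
q^{(N-m-n+1)|\kappa|}\,s_\kappa(q^{[n]})\,s_\kappa(q^{[m]}).
$$
Note that $w_N^n=w_{N-2n}$.

**Proposition 4.1.** *The map $s_\mu\mapsto\eta_\mu$ identifies $\Lambda$ with the algebra of radial elements. Its spectral measure in the state $h_N$ gives mass $w_N^m(\kappa)$ to the point $x_\kappa$. For all real $N>m+n-1$,*
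$$
\sum_\kappa w_N^m(\kappa)\,s_\mu(x_\kappa)=s_\mu(q^{[n]})\prod_{i=1}^n\frac{(q^{N-m-i+1};q)_{\mu_i}}{(q^{N-i+1};q)_{\mu_i}}.
\tag{4.1}
$$

*Proof.* The bialternant formula gives $s_\kappa(q^{[n]})s_\mu(x_\kappa)=s_\mu(q^{[n]})s_\kappa(x_\mu)$. By the Cauchy identity, the left-hand side of (4.1) is then
$$
s_\mu(q^{[n]})\prod_i\frac{(q^{N-m-i+1};q)_m}{(q^{N-m-i+1+\mu_i};q)_m},
$$
which equals the right-hand side.

Take $\pi_\mu$ to be the restriction of a minimal projection of the Hecke algebra. Then $\eta_\mu=\sum_{a,b}G_b\,u_{ab}^*u_{ab}$, where $u$ is the representation $V_\mu$ of $U_v(N)$ and $G_b$ refers to $U_v(n)$. The index $b$ runs over a basis of the copy of $V_\mu$ for $U_v(n)$, and $a$ over a basis of the copy for $L_m$. By (3.2),
$$
h_N(\eta_\mu)=s_\mu(q^{[n]})\,s_\mu(q^{[N-m]})/s_\mu(q^{[N]}).
\tag{4.2}
$$
By the hook-content formula this equals (4.1). Compactly supported measures are determined by their moments, so this gives the spectral measure. It also shows that the $\eta_\mu$ are linearly independent.

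Each $\eta_\mu$ is radial, by unitarity and (3.3). By (B1) and (B2), the radial elements are spanned by at most one matrix element from each $W_{\lambda,0}$. By (B3), only $\lambda\subset\mu$ contribute to $\eta_\mu$. Counting dimensions shows that the $\eta_\mu$ span the radial elements. ∎

We now interpolate the Haar states. Let $E\colon\mathcal O_{m+n}\to\Lambda$ be the projection onto the radial elements, obtained by averaging on both sides. For real $N>m+n-1$ put
$$
\tau_N^m(f)=\sum_\kappa w_N^m(\kappa)\,(Ef)(x_\kappa),\qquad f\in\mathcal O_{m+n}.
$$

**Lemma 4.2.** *(i) $\tau_N^m$ extends to a state on $C_{m+n}$. For fixed $f$, the value $\tau_N^m(f)$ is rational in $q^N$.*

*(ii) Let $N\ge m+n$ be an integer. If $f\in\mathcal O_N$ is left $L_m$-invariant and right $L_n$-invariant, then $h_N(f)=\tau_N^m(\rho_{m+n}f)$.*

*(iii) For a fixed corner polynomial $f$, the value $h_N(f)$ is rational in $q^N$ for large $N$.*

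*Proof.* The map $E$ is positive, and each $x_\kappa$ lies in the spectrum of the radial algebra. Together with (4.1), this gives (i).

In (ii), average $f$ over $U_v(m)$ on the left and over $U_v(n)$ on the right. The result is a radial element $f'\in\Lambda$ with $h_N(f')=h_N(f)$. This averaging commutes with $\rho_{m+n}$, and $\rho_{m+n}f$ is already invariant under the two remaining factors. Hence $E\rho_{m+n}f=f'$, and Proposition 4.1 applies.

Part (iii) follows from (i) and (ii), with $m$ and $n$ both equal to the size of $f$. ∎

Now take $m=n$, and let $D\in\mathcal O_N$ be the quantum determinant of $z$. The following identification is known in other forms [3], [19]. We need a form that does not depend on $N$.

**Proposition 4.3.** *Let $N=2n+\nu$ with $\nu$ a non-negative integer. The $\eta_\mu$ and $D$ define an isometric $*$-isomorphism of $\mathcal D$ onto the $H$-biinvariant elements of $\mathcal O_N$. Under it, $\varphi^{(\nu)}_{\lambda,l}=\langle\xi,U\xi\rangle$, where $\xi$ is a unit $H$-fixed vector in $W_{\lambda,l}$.*

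*Proof.* From (3.1) we have $c_0z_1=z_1c_0R_{01}$ and $c_0^*z_1=z_1R_{10}c_0^*$. Iterate these $n$ times and pass to the determinant, on which $R$ acts by $v^{-1}$. This gives $cD=v^{-1}Dc$ and $c^*D=v^{-1}Dc^*$. Hence $Df(x)=f(qx)D$.

The element $g=D^*D$ is radial. By (B3) it is a combination of the $s_{(1^k)}$, so it has degree at most one in each variable. In the GNS space of $h_N$, let $\mathcal H_\kappa\neq0$ be the eigenspace for $x_\kappa$. These spaces span the GNS space.

The operator $D$ maps $\mathcal H_\kappa$ into the eigenspace for $q^{-1}x_\kappa$, which is zero when $\kappa_n=0$. So $g$ vanishes on the hyperplane $x_n=1$. The counit gives $g(0)=1$, and therefore $g=\prod(1-x_i)$. From $DD^*D=g(qx)D$ we get $DD^*=g(qx)$. This proves (2.2).

It follows that $D\colon\mathcal H_{\kappa+1}\to\mathcal H_\kappa$ is a unitary times $g(qx_\kappa)^{1/2}$. So the norm is that of $\ell^2(\mathcal Y)$.

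Let $l\ge0$. By (B1) and (B3), the element $s_\mu D^l$ is a combination of the spherical functions of the $W_{\lambda,l}$ with $\lambda\subset\mu$. This triangular system is invertible, since the $s_\mu D^l$ are independent. So the spherical function of $W_{\lambda,l}$ is $fD^l$, where $f$ is a multiple of $s_\lambda$ plus terms of lower degree.

Since $D^lD^{*l}=\prod_i(qx_i;q)_l$, Schur orthogonality shows that $f$ is orthogonal to all polynomials of lower degree for the weight $w_\nu\prod_i(qx_i;q)_l$. The counit gives $f(0)=1$. Hence $f=p_\lambda^{(\nu,l)}$. Taking adjoints covers negative $l$. ∎

## 5. Product formula

**Theorem 5.1.** *Let $\nu\in\mathcal W_n$. The linear map*
$$
\Gamma_\nu\colon\ \varphi^{(\nu)}_{\lambda,l}\longmapsto\varphi^{(\nu)}_{\lambda,l}\otimes\varphi^{(\nu)}_{\lambda,l}
$$
*extends to a unital completely positive map $\overline{\mathcal D}\to\overline{\mathcal D}\otimes\overline{\mathcal D}$. In commuting variables, for $l\ge0$ and $\alpha,\beta\in\mathcal Y$,*
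$$
r_{\lambda,l}(\alpha)\,r_{\lambda,l}(\beta)=\sum_\gamma K_l(\alpha,\beta;\gamma)\,r_{\lambda,l}(\gamma),
\tag{5.1}
$$
$$
K_l(\alpha,\beta;\gamma)=w_\nu(\gamma)\sum_\lambda\frac{r_{\lambda,l}(\alpha)\,r_{\lambda,l}(\beta)\,r_{\lambda,l}(\gamma)}{\|r_{\lambda,l}\|^2}.
\tag{5.2}
$$
*Both series converge absolutely. Each $K_0(\alpha,\beta;\cdot)$ is a probability measure, and*
$$
|K_l(\alpha,\beta;\gamma)|^2\le K_0(\alpha,\beta;\gamma)\,K_0(\alpha+l,\beta+l;\gamma+l).
\tag{5.3}
$$

*Proof.* First let $\nu$ be an integer and $N=2n+\nu$. Let $h_H$ be restriction to $H$ followed by its Haar state, and let $\Delta^{(2)}$ be the twofold comultiplication. In any representation $h_H(U)$ is the projection onto the $H$-fixed vectors. So Proposition 4.3 gives
$$
\Gamma_\nu=(\rho_{2n}\otimes h_H\otimes\rho_{2n})\Delta^{(2)}\quad\text{on }\mathcal D,
\tag{5.4}
$$
and this map is completely positive.

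Next let $\nu>n-1$ be real. Let $\beta_\nu$ be the state on $C_{3n}$ obtained by restricting to $SU_v(n)\times U_v(2n)$ and applying the Haar state of the first factor and $\tau^n_{n+\nu}$ on the second. It exists because $n+\nu>2n-1$. Define the completely positive map
$$
\Gamma'_\nu=(\rho_{2n}\otimes\beta_\nu\otimes\rho_{2n})\Delta^{(2)}\colon\ C_{3n}\to C_{2n}\otimes C_{2n}.
$$
The elements of $\mathcal D$ are corner polynomials of size $n$. For $i,j\le n$,
$$
(\rho_{2n}\otimes\mathrm{id}\otimes\rho_{2n})\Delta^{(2)}U_{ij}=\sum_{a,b\le2n}U_{ia}\otimes U_{ab}\otimes U_{bj}.
$$
So in (5.4) the Haar state of $L_n=U_v(n+\nu)$ is applied only to corner polynomials of size $n$. Lemma 4.2(ii) then shows that $\Gamma'_\nu=\Gamma_\nu$ on $\mathcal D$ for all integers $\nu\ge n$.

For fixed $\lambda$ and $l$, both sides of
$$
\Gamma_\nu'(\varphi^{(\nu)}_{\lambda,l})=\varphi^{(\nu)}_{\lambda,l}\otimes\varphi^{(\nu)}_{\lambda,l}
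$$
lie in a fixed finite-dimensional space. They are rational in $q^\nu$ and continuous for $\nu>n-1$. So the identity holds for all $\nu>n-1$, which proves the first statement.

To pass to commuting variables, write $\Gamma_\nu=T^*\Pi(\cdot)T$ by Stinespring's theorem. Each $x_\gamma$ is isolated in the spectrum of $\Lambda$, so the matrix units $E_{\gamma,\gamma+l}$ belong to $\overline{\mathcal D}$. Put
$$
K_l(\alpha,\beta;\gamma)=\bigl\langle T(e_\alpha\otimes e_\beta),\ \Pi(E_{\gamma,\gamma+l})\,T(e_{\alpha+l}\otimes e_{\beta+l})\bigr\rangle .
$$
Then $K_0\ge0$ and $\sum_\gamma K_0\le1$, and (5.3) is the Cauchy–Schwarz inequality.

The state $h=\sum w_\nu(\kappa)\langle e_\kappa,\cdot\,e_\kappa\rangle$ vanishes on all $q$-disk polynomials except $1$. Hence $(h\otimes h)\Gamma_\nu=h$, which gives
$$
\sum_{\alpha,\beta}w_\nu(\alpha)w_\nu(\beta)K_0(\alpha,\beta;\gamma)=w_\nu(\gamma).
$$
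Summing over $\gamma$ forces $\sum_\gamma K_0(\alpha,\beta;\gamma)=1$ for all $\alpha,\beta$. Thus $\sum_\gamma\Pi(E_{\gamma\gamma})$ fixes $T(e_\alpha\otimes e_\beta)$. Since $E_{\gamma\gamma}\varphi^{(\nu)}_{\lambda,l}=r_{\lambda,l}(\gamma)E_{\gamma,\gamma+l}$, we obtain (5.1).

Finally, $\Gamma_\nu$ is contractive, so $\|\varphi^{(\nu)}_{\lambda,l}\|\le1$ and $|r_{\lambda,l}|\le1$. Parseval's identity gives $\sum_\lambda r_{\lambda,l}(\alpha)^2/\|r_{\lambda,l}\|^2=1/w_\nu(\alpha)$. So the series in (5.2) converges absolutely, and the right-hand side of (5.2) is summable in $\gamma$ and satisfies (5.1). By the Weierstrass theorem, (5.1) has only one summable solution. ∎

**Remark 5.2.** For $\nu>n-1$ the proof expresses $K_l$ as an average, with weights $w_{\nu-n}$, of kernels that do not depend on $\nu$. For $n=1$ the weights are $(1-q^\nu)q^{\nu k}$, as in the outer sum of [7, Thm. 6.2].

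The product formula determines all Markov operators having these polynomials as eigenfunctions. Let $X$ be the closure of $\{x_\kappa\}$.

**Corollary 5.3.** *Let $\nu\in\mathcal W_n$. An operator $p^{(\nu,0)}_\lambda\mapsto\chi_\lambda\,p^{(\nu,0)}_\lambda$ on $\Lambda$ preserves non-negativity on $X$ if and only if $\chi_\lambda=\int p_\lambda^{(\nu,0)}dm$ for a positive measure $m$ on $X$.*

*Proof.* Given $m$, the operator is $(m\otimes\mathrm{id})\Gamma_\nu$. Conversely, the operator followed by evaluation at $0\in X$ is a positive functional, and it provides $m$. ∎

## 6. Linearisation formula

The following lemma expresses the norm of a vector in a tensor product through states on two fixed algebras.

Let $N\ge2n$. Let $W,W'$ be irreducible representations with orthonormal bases $e_a,e'_b$ and unit $L_n$-fixed vectors $\xi,\xi'$. Put
$$
u_a=\langle e_a,U\xi\rangle,\quad u_b'=\langle e_b',U\xi'\rangle,\quad \varphi=\langle\xi,U\xi\rangle,\quad\varphi'=\langle\xi',U\xi'\rangle .
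$$
For an $L_n$-fixed vector $\theta=\sum\theta_{ab}\,e_a\otimes e_b'$ define
$$
\Xi=\sum_{a,b}\overline{\theta_{ab}}\;u_a\otimes u_b'\ \in\ \mathcal O_N\otimes\mathcal O_N .
$$

**Lemma 6.1.** *We have*
$$
h_N(\varphi\varphi^*)\,h_N(\varphi'\varphi'^*)\,\|\theta\|^2=(h_N\otimes h_N)(\Xi\Xi^*).
\tag{6.1}
$$
*If $N\ge3n$ and $\Xi_0=(\rho_{2n}\otimes\rho_{3n})\Xi$, then also*
$$
(h_N\otimes h_N)(\Xi\Xi^*)=(\tau_N^n\otimes\tau_N^{2n})(\Xi_0\Xi_0^*).
\tag{6.2}
$$

*Proof.* By (3.2), $h_N(u_au_{a'}^*)=\delta_{aa'}h_N(\varphi\varphi^*)$, and similarly for $W'$. This gives (6.1). It also shows that $(\mathrm{id}\otimes h_N)(\Xi\Xi^*)$ is a multiple of $\sum_by_by_b^*$, where $y_b=\sum_a\overline{\theta_{ab}}u_a$.

Let $t,t'$ be the matrices of $L_n$ on $W,W'$. Since $\theta$ is fixed and $t'$ is unitary,
$$
\sum_a\overline{\theta_{ab}}\,t_{ac}=\sum_d\overline{\theta_{cd}}\,t'^*_{bd}.
$$
So the left coaction of $L_n$ sends $y_b$ to $\sum_dt'^*_{bd}\otimes y_d$, and $\sum_by_by_b^*$ is left invariant. It is right invariant because $\xi$ is fixed. By Lemma 4.2(ii), we may replace $h_N$ on the first leg by $\tau_N^n\rho_{2n}$.

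The $L_{2n}$-fixed vectors of $W$ form a $U_v(2n)$-invariant subspace containing $\xi$. Choose the basis adapted to this subspace. Then $\rho_{2n}u_a=0$ unless $e_a$ is $L_{2n}$-fixed. For such $a$, the vector $\sum_b\theta_{ab}e_b'$ is $L_{2n}$-fixed.

Hence the second leg of $(\rho_{2n}\otimes\mathrm{id})\Xi$ is left $L_{2n}$-invariant and right $L_n$-invariant. Lemma 4.2(ii) with $m=2n$ now gives (6.2). ∎

The point of (6.2) is that $\tau_N^n\otimes\tau_N^{2n}$ is a state for every real $N>3n-1$, that is, for $\nu>n-1$. Suppose that $\Xi_0$ lies in a fixed finite-dimensional space and has rational coordinates in some real parameters. Then the right-hand side of (6.2) continues to a rational function, which is non-negative for $\nu>n-1$ away from the poles of these coordinates.

**Theorem 6.2.** *Let $\nu\in\mathcal W_n$. The product of two $q$-disk polynomials of rank $n$ is a convex combination of $q$-disk polynomials. In particular,*
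$$
p_\lambda^{(\nu,0)}p_\mu^{(\nu,0)}=\sum_\kappa g_{\lambda\mu}^\kappa\,p_\kappa^{(\nu,0)},\qquad g_{\lambda\mu}^\kappa\ge0 .
$$

*Proof.* Fix three labels, with polynomials $\varphi,\varphi',\varphi''$. Let $g$ be the coefficient of $\varphi''$ in $\varphi\varphi'$. It is rational in $q^\nu$ and continuous for $\nu>-1$. The counit shows that the coefficients add up to $1$.

Let $\nu$ be an integer, and let $\theta$ be the component of type $W''$ of the $H$-fixed vector $\xi\otimes\xi'$. By Proposition 4.3 and the uniqueness in (B1), $g=\|\theta\|^2\ge0$.

Put $\chi(f)=h_N(\varphi''^*f)/h_N(\varphi''^*\varphi'')$. The fixed vector of $W''$ is a weight vector. So by (3.2), $\chi(U)$ is the orthogonal projection onto the $H$-fixed vectors of type $W''$. Consequently
$$
\Xi=(\chi\otimes\mathrm{id}\otimes\mathrm{id})\bigl(\Delta(\varphi)_{12}\,\Delta(\varphi')_{13}\bigr).
$$
After $\rho_{2n}\otimes\rho_{3n}$ is applied to the last two legs, the first leg contains only corner polynomials of size $3n$. By Lemma 4.2(iii), $\Xi_0$ is rational in $q^N$ for large $N$. Thus Lemma 6.1 gives an identity of rational functions,
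$$
g\;\tau_N^n(\varphi\varphi^*)\,\tau_N^n(\varphi'\varphi'^*)=(\tau_N^n\otimes\tau_N^{2n})(\Xi_0\Xi_0^*).
$$
The two factors beside $g$ are strictly positive for $\nu>-1$. So $g\ge0$ for all but finitely many $\nu>n-1$, and then for all of them by continuity. ∎

## 7. Koornwinder polynomials

Put $a=q^{(\nu+1)/2}$, and consider the Askey–Wilson polynomials
$$
{}_4\varphi_3\left({q^{-k},\ q^{\nu+k+1},\ ay,\ a/y\atop a^2,\ -av\sigma,\ -av/\sigma};q,q\right)
\tag{7.1}
$$
in the variable $y+y^{-1}$. Their parameters are $(a,a,-v\sigma,-v/\sigma)$. The associated determinantal polynomials are the Koornwinder polynomials [13] with these parameters and $t=q$.

Let $P_\lambda$ be these polynomials, normalised to equal $1$ at $y=aq^{[n]}$. As in section 2, the normalising factor is a non-zero multiple of a Vandermonde determinant. So the coefficients of $P_\lambda$ are rational in $(a,\sigma)$ and continuous for $\nu>-1$, $\sigma>0$.

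**Theorem 7.1.** *For $\nu\in\mathcal W_n$ and $\sigma>0$,*
$$
P_\lambda P_\mu=\sum_\kappa g_{\lambda\mu}^\kappa P_\kappa,\qquad g_{\lambda\mu}^\kappa\ge0 .
$$

We first realise the $P_\lambda$ at a discrete set of *negative* values of $\sigma$, where they are $q$-Racah polynomials. Then we continue in both parameters.

Let $N=2n+\nu$ with $\nu$ a non-negative integer. In this section $m$ denotes a large integer, and
$$
u=q^m,\qquad\sigma=-uq^{N/2},\qquad M=\overline V_{(m^n)} .
$$
Give $B=\operatorname{End}(M)$ the coaction $\operatorname{Ad}(A)=U(A\otimes1)U^*$. By (3.3) the state $\omega(A)=\operatorname{tr}(G^{-1}A)/\operatorname{tr}G^{-1}$ is invariant. With the inner product $\omega(A^*A')$, the space $B$ is a unitary representation, and multiplication is an intertwiner. Classical tensor product rules give
$$
B=\bigoplus_{\lambda\subset(m^n)}B_\lambda,\qquad B_\lambda\cong W_{\lambda,0}.
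$$

For a unitary representation $M'$, let $c$ be the $R$-matrix on $\mathbb C^N\otimes M'$, viewed as an $N\times N$ matrix over $\operatorname{End}(M')$. Its adjoint is the flipped $R$-matrix, so the Yang–Baxter equation gives (3.4). The operators $Q^{(k)}$ are intertwiners of $(\mathbb C^N)^{\otimes k}\otimes M'$.

The matrix $c$ is upper triangular. Its diagonal entry $c_{ii}$ acts on vectors of weight $\mu$ by $v^{-\mu_i}$, and its other entries lower weights. Evaluating on a lowest weight vector shows that, on an irreducible constituent with lowest weight $-\kappa$,
$$
\eta_\mu(c)=s_\mu\bigl(q^{\kappa_1+N-1},q^{\kappa_2+N-2},\dots,q^{\kappa_N}\bigr).
\tag{7.2}
$$
The first $j$ columns of $c$ form the $R$-matrix of $U_v(j)$, with zeros below it.

For $M'=M$ we write $Z,Z^{(k)}$ for $Q,Q^{(k)}$. Then $\operatorname{Ad}(Z^{(k)})=U^*Z^{(k)}U$. By (B3), for $\mu\in\mathcal Y$,
$$
\text{the entries of }\pi_\mu Z^{(k)}\text{ lie in }\textstyle\sum_{\lambda\subset\mu}B_\lambda .
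\tag{7.3}
$$

**Lemma 7.2.** *(i) For a fixed polynomial $f$ in the $Z_{ij}$, the value $\omega(f)$ is rational in $(u,q^N)$ for large $N$, and polynomial in $u$ for each fixed $N$.*

*(ii) The $U_v(n)\times L_n$-fixed vectors of $B_\lambda$ are spanned by a self-adjoint element $\Psi_\lambda$. It is a polynomial in the $Z_{ij}$ with $i,j\le n$, with coefficients rational in $(u,q^\nu)$. The rational function $\omega(\Psi_\lambda^2)$ is strictly positive for $u<0$, $\nu>-1$.*

*Proof.* By Lemma 3.1(i) it suffices to treat entries of $Z^{(k)}$ with bounded indices. The matrix $\omega(Z^{(k)})$ is an intertwiner and commutes with all intertwiners. By (7.2) it acts on the isotypic component $V_\mu$ by
$$
s_\mu(uq^{N-1},\dots,uq^{N-n},q^{N-n-1},\dots,1)\big/s_\mu(q^{[N]}).
$$
The numerator and denominator are polynomials in $u$ and $q^N$, as one sees from their power sums. This proves (i).

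Apply Lemma 3.1 to the first $n$ columns of $c$. This gives a map from $\Lambda$ to the $U_v(n)\times L_n$-fixed elements of $B$. On restriction to this subgroup,
$$
M=\bigoplus_{\kappa\subset(m^n)}\overline V_\kappa\otimes\overline V_{\kappa'},\qquad \kappa'_i=m-\kappa_{n+1-i}.
$$
By (7.2) for $U_v(n)$, an element $f\in\Lambda$ acts on the summand $\kappa$ by $f(x_\kappa)$. The weight of that summand under $\omega$ is proportional to
$$
q^{(N-n)|\kappa|}s_\kappa(q^{[n]})\,s_{\kappa'}(q^{[N-n]})\ \propto\ \mathcal V(x_\kappa)^2\prod_i x_{\kappa,i}\,(qx_{\kappa,i}/b;q)_\nu ,\qquad b=uq^{n+\nu}.
$$
By (7.3) and orthogonality, $\Psi_\lambda$ can be taken to be the determinantal polynomial of the monic orthogonal polynomials for the $q$-integral
$$
f\longmapsto\int_b^1f(x)\,\frac{(qx/b;q)_\infty}{(q^{\nu+1}x/b;q)_\infty}\,d_qx .
$$
By the Andrews–Askey integral [1], the normalised functional takes the value
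$$
(q^{\nu+1},q^{\nu+1}/b;q)_k\big/(q^{\nu+2};q)_k
$$
on $(q^{\nu+1}x/b;q)_k$. So its moments are rational in $(u,q^\nu)$. For $u<0$ and $\nu>-1$ the $q$-integral is a positive measure with infinite support. This proves (ii). ∎

Let $d_\gamma=\operatorname{tr}G$ on $W_{\gamma,0}$, and put $y_\gamma=ax_\gamma$. By Weyl's formula,
$$
d_\gamma\ \propto\ \mathcal V(y_\gamma+y_\gamma^{-1})^2\prod_i\varpi(\gamma_i+n-i),\qquad
\varpi(k)=(1-a^2q^{2k})\frac{(a^2;q)_k^2}{(q;q)_k^2}\,a^{-2k}.
\tag{7.4}
$$
Since $d_\emptyset=1$, the number $d_\gamma$ is rational in $a$, and it is positive for $\nu>-1$.

Fix an orthonormal weight basis $e_i$ of $M$. Realise $\overline M$ on the same space by the matrix with $(i,j)$-entry $S^{-1}(U_{ji})$, where $S$ is the antipode. For an orthonormal basis $A_j$ of $B_\lambda$ put
$$
\Phi_\lambda=\sum_j\overline{A_j}\otimes A_j\ \in\ \operatorname{End}(\overline M\otimes M),
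$$
where the bar denotes entrywise conjugation.

**Lemma 7.3.** *The $\Phi_\lambda$ form a basis of the intertwiners of $\overline M\otimes M$. If $|\lambda|\le m$, then $\Phi_\lambda$ acts on the constituent $W_{\gamma,0}$ by $d_\lambda P_\lambda(y_\gamma)$.*

*Proof.* Conjugating the transpose of $A$ by the matrix of $\overline M$ gives the transpose of $(\mathrm{id}\otimes S^{-1})\operatorname{Ad}(A)$. Write $\operatorname{Ad}(A_j)=\sum_kA_k\otimes u_{kj}$. Unitarity gives
$$
(\mathrm{id}\otimes S^{-1})\operatorname{Ad}(A_j^*)=\sum_kA_k^*\otimes u_{jk},
$$
and this says that $\Phi_\lambda$ is an intertwiner. The $\Phi_\lambda$ are independent, so they form a basis by a dimension count. We regard them as functions of $\gamma\subset(m^n)$.

The functional $\operatorname{tr}(G^{-1}\cdot)$ gives $\gamma$ the weight $d_\gamma$. It vanishes on $\Phi_\lambda\Phi_\mu$ for $\lambda\ne\mu$, because $\omega(B_\lambda B_\mu)=0$. So the $\Phi_\lambda$ are orthogonal for (7.4).

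On the invariant vector $\sum e_i\otimes e_i$, the operator $\Phi_\lambda$ acts by the scalar
$$
\sum_j\omega(A_jA_j^*)=\sum_j\langle A_j,G^{-1}A_jG\rangle=d_\lambda .
$$

The $R$-matrix of $\overline M\otimes M$ is the product $c^Mc^{\overline M}$ of the $R$-matrices of the factors. Hence the second leg of the corresponding $\eta_\mu$ lies in the span of the entries of $\pi_\mu Z^{(k)}$. By (7.3), $\eta_\mu$ is a combination of the $\Phi_\lambda$ with $\lambda\subset\mu$.

By (7.2), $\eta_\mu$ is a non-zero multiple of
$$
s_\mu\bigl(y_\gamma,\ y_\gamma^{-1},\ q^{(1-\nu)/2}q^{[\nu]}\bigr).
$$
This is a polynomial in $y_\gamma+y_\gamma^{-1}$ whose part of highest degree is $s_\mu$. So $\Phi_\lambda$ is a multiple of the determinantal polynomial for the weight $\varpi(k)$ at the points $y=aq^k$, $0\le k<m+n$.

For our value of $\sigma$ we have $-av/\sigma=q^{1-m-n}$. The polynomials (7.1) are then $q$-Racah polynomials, and their weight [9, §7.2] reduces to $\varpi$. The value at $\gamma=\emptyset$ fixes the multiple. ∎

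*Proof of Theorem 7.1.* Let $m\ge|\lambda|+|\mu|$, and let $A_i$ and $A_j'$ be orthonormal bases of $B_\lambda$ and $B_\mu$. Then
$$
\Phi_\lambda\Phi_\mu=\sum_{i,j}\overline{A_iA_j'}\otimes A_iA_j'.
$$
Expand $A_iA_j'$ in an orthonormal basis of $B$ containing $\Psi_\kappa/\|\Psi_\kappa\|$. The coefficient of $\Phi_\kappa$ is found to be $\|\theta\|^2$, where $\theta\in B_\lambda\otimes B_\mu$ has coordinates
$$
\overline{\theta_{ij}}=\omega(\Psi_\kappa A_iA_j')/\|\Psi_\kappa\|.
$$
The vector $\theta$ is $L_n$-fixed, since multiplication is an intertwiner. By Lemma 7.3,
$$
\|\theta\|^2=g_{\lambda\mu}^\kappa\,d_\lambda d_\mu/d_\kappa .
$$

Apply Lemma 6.1 with $\xi=\Psi_\lambda/\|\Psi_\lambda\|$ and $\xi'=\Psi_\mu/\|\Psi_\mu\|$. Then $\|\Psi_\lambda\|\|\Psi_\mu\|\|\Psi_\kappa\|\,\Xi$ equals
$$
\Xi'=\bigl(\omega(\Psi_\kappa\,\cdot)\otimes\mathrm{id}\otimes\mathrm{id}\bigr)\bigl(\operatorname{Ad}(\Psi_\lambda)_{12}\operatorname{Ad}(\Psi_\mu)_{13}\bigr),
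$$
and (6.1) becomes
$$
g_{\lambda\mu}^\kappa\ \frac{d_\lambda d_\mu}{d_\kappa}\ \omega(\Psi_\lambda^2)\,\omega(\Psi_\mu^2)\,\omega(\Psi_\kappa^2)\ \|r_{\lambda,0}\|^2\,\|r_{\mu,0}\|^2=(h_N\otimes h_N)(\Xi'\Xi'^*).
\tag{7.5}
$$
All factors beside $g_{\lambda\mu}^\kappa$ are rational in $(u,a)$ and strictly positive for $u<0$, $\nu>-1$.

For a fixed integer $\nu\ge0$, Lemma 7.2 shows that $\Xi'$ is rational in $u$. So (7.5) continues to $u<0$, where its right-hand side is non-negative away from finitely many poles.

For real $\nu>n-1$, rewrite the right-hand side by (6.2). For $i,j\le n$ and $k\geq n$,
$$
(\mathrm{id}\otimes\rho_k)\operatorname{Ad}(Z_{ij})=\sum_{i',j'\le k}Z_{i'j'}\otimes U_{i'i}^*U_{j'j}.
$$
So by Lemma 7.2, $(\rho_{2n}\otimes\rho_{3n})\Xi'$ is rational in $(u,q^N)$. The points $(u,a)$ coming from large integers $m$ and $N$ are Zariski dense. Hence (7.5) continues in both parameters, and its right-hand side is non-negative for $\nu>n-1$ outside a proper algebraic subset.

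In both cases, continuity gives $g_{\lambda\mu}^\kappa\ge0$ for all $u<0$, that is, for all $\sigma>0$. ∎

## 8. The limit case $q\uparrow1$

As $q\uparrow1$, the polynomial $p_\lambda^{(\nu,0)}$ tends coefficientwise to the determinantal Jacobi polynomial $\tilde p_\lambda$ for the weight $x^\nu$ on $[0,1]$, normalised by $\tilde p_\lambda(0)=1$. For integer $\nu=N-2n\geq0$ these are the spherical functions of $U(N)/(U(n)\times U(N-n))$, written in the eigenvalues of $1-z^*z$; see [2].

Weak limits of the measures $K_0$ give the product formula of [21] for the complex Grassmannian series. The limit also shows that Theorem 5.1 cannot be extended to other $\nu$. The obstruction is of the type studied by Rösler and Voit [23] for matrix beta distributions.

**Theorem 8.1.** *Let $\nu>-1$ and $\nu\notin\mathcal W_n$. For all $q$ sufficiently close to $1$, there is no positive measure $m$ on $[0,1]^n$ such that*
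$$
p_\lambda^{(\nu,0)}(x_\emptyset)^2=\int p_\lambda^{(\nu,0)}\,dm\qquad\text{for all }\lambda\in\mathcal Y.
$$
*Hence the product formula is positive for all $q\in(0,1)$ if and only if $\nu\in\mathcal W_n$.*

*Proof.* Define a functional $F_q$ on $\Lambda$ by $F_q(p_\lambda^{(\nu,0)})=p_\lambda^{(\nu,0)}(x_\emptyset)^2$. As $q\uparrow1$ it converges to the functional $F$ with $F(\tilde p_\lambda)=\tilde p_\lambda(1,\dots,1)^2$. For fixed $f$, the value $F(f)$ is rational in $\nu$ and continuous for $\nu>-1$.

Let $\nu\ge n$ be an integer. The point $(1,\dots,1)$ is represented by the permutation matrix $g\in U(N)$ that interchanges the first two blocks of size $n$. The product formula for spherical functions shows that $F(f)$ is the mean of $f(gkg)$ over $k\in U(n)\times U(N-n)$. The upper left corner of $gkg$ is the $n\times n$ corner of a Haar distributed element of $U(n+\nu)$. So the classical case of (4.2) gives, for $1\le j\le n$,
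$$
F(s_{(1^j)})=\binom nj\prod_{i=0}^{j-1}\frac{\nu-i}{\nu+n-i}.
$$
By rationality this holds for all $\nu>-1$.

If $\nu\notin\mathcal W_n$, take $j=\lceil\nu\rceil+1\le n$. Exactly one factor of the product is then negative. So $F_q(s_{(1^j)})<0$ for $q$ close to $1$, although $s_{(1^j)}\ge0$ on $[0,1]^n$. ∎
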